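\documentclass[aps,pre,onecolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Paths and Cycles in Regular Neuronal Networks of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a regular neuromorphic network, the powers of the adjacency matrix
count routes that may visit the same neuron many times. This paper
treats the proper paths and cycles, which never do, in every dimension
$d\geq2$. These are self-avoiding walks and polygons with an arbitrary
finite set of steps, for which neither symmetry nor reversibility is
assumed. One strictly convex function $\psi$ governs all the counts.
The number of paths of length $n$ to a prescribed neuron is determined
within a factor $e^{O(\sqrt n)}$, and its exact asymptotic form is
obtained outside a set of velocities that lies in a single line. When
the dendrites surround the axon, the number of cycles per neuron lies
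between $\mu_0^ne^{-C\sqrt n}$ and $\mu_0^n$ for all large admissible
$n$, where $\ln\mu_0=\min\psi$. Either cycles and paths have the same
growth rate, or the paths have purely exponential growth and drift at
a nonzero velocity. The second alternative can occur with the axon
exactly at the dendritic centroid: a planar self-avoiding walk with
mean-zero steps can be ballistic.
\end{abstract}

\maketitle

The shape of a neuron decides which cells it can reach, and so which
chains and feedback loops a population of such cells can form.
Costa~\cite{Costa} made this relation explicit for identical neurons
placed on a lattice (see also \cite{Costa2}). He counted connections
by repeated convolution of the shape and cycles through the spectrum
of the adjacency matrix, and observed that the connections shift in
space when the axon is displaced from the centroid of the cell. These
formulas count \emph{walks}, which may return to neurons already
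visited. Once a network contains any loop, all but an exponentially
small fraction of its long walks do so. Chains and loops of distinct
neurons are instead the subject of the theory of self-avoiding
walks~\cite{MS}. On the nearest-neighbor lattice, cycles and paths
have the same growth rate~\cite{Hammersley}, with corrections of at
most $e^{O(\sqrt n)}$~\cite{HW,MS}. The equality of rates has recently
been extended to a class of undirected quasi-transitive
graphs~\cite{Grimmett}, and on undirected transitive graphs its
failure implies a positive speed~\cite{Panagiotis}. Nearest-neighbor
paths have zero speed~\cite{DCH}, while under a bias they drift and
obey a local limit theorem~\cite{BCKM,Chayes,IV}. Finer estimates for
particular symmetric lattices have appeared in
\cite{APPP,LiuSlade,Square}.

Those results concern lattices whose steps can be reversed, and many
of their proofs reflect or rotate parts of a path. A neuronal shape
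generally permits none of these operations. The present paper gives a
theory of paths and cycles that needs no symmetry at all. Its main
additions are a uniform estimate for every endpoint, which includes
the growth rate of directed cycles, a proof that the exceptional
velocities lie in a line, and a drift produced by self-avoidance
alone. The finer estimates for particular lattices are not improved
here.

Let a neuron be placed at every point of $\mathbb Z^d$, $d\geq2$, and
let the neuron at $x$ connect to those at $x+s$, $s\in S$. The
\emph{shape} $S$ is a set of $M$ nonzero lattice vectors, the offsets
between the axon and the dendrite points. We assume only that $S$ does
not lie in an affine hyperplane. Write $m$ for its centroid,
$r=\max_{s\in S}|s|$, and $U$ for the interior of its convex hull. A
walk from the origin is a word $\omega=s_1\ldots s_n$ with letters in
$S$. It has length $|\omega|=n$, points $\omega_j=s_1+\dots+s_j$ and
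displacement $X(\omega)=\omega_n$. It is a \emph{path} if
$\omega_0,\ldots,\omega_n$ are distinct, and a \emph{cycle} if they
are distinct except that $\omega_n=\omega_0$. For $x\neq0$, let
$c_n(x)$ be the number of paths of length $n$ ending at $x$. Let
$c_n(0)=np_n$ be the number of cycles from the origin, so that $p_n$
is the number of cycles per neuron. The counts are the same on the
torus used in \cite{Costa} when its side exceeds $2rn$. Let $\Lambda$
be the lattice generated by the differences of letters and $q$ its
index in $\mathbb Z^d$. A walk of length $n$ can end at $x$ only if
$x\in ns+\Lambda$ for $s\in S$, and such pairs $(x,n)$ are called
\emph{admissible}.

The quantities that describe the network are
\begin{gather}
Z_n(\theta)=\sum_{\text{paths},\ |\omega|=n}e^{\theta\cdot X(\omega)},
\qquad \psi(\theta)=\lim_{n\to\infty}\frac1n\ln Z_n(\theta),\\
\sigma(v)=\inf_{\theta\in\mathbb R^d}[\psi(\theta)-\theta\cdot v],
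\qquad \mu=e^{\psi(0)},\qquad \mu_0=\inf_\theta e^{\psi(\theta)} .
\end{gather}
Since $Z_{n+n'}\leq Z_nZ_{n'}$, the limit exists and
$Z_n\geq e^{n\psi}$. The function $\psi$ is convex, and
$\psi(\theta)\geq\max_s\theta\cdot s$ because each word $s^n$ is a
path. Hence the infimum defining $\sigma(v)$ is attained for $v\in U$.
We call the shape \emph{balanced} if $\mu_0=\mu$ and \emph{unbalanced}
if $\mu_0<\mu$. Positive constants $C,c,\delta$ may depend on the
shape and on other fixed parameters, but never on $n$. Four results
will be proved.

(i) \emph{Connections.} The function $\psi$ is strictly convex. It has
a minimizer $\theta_*$ if and only if $0\in U$. Let $K$ be the
subdifferential of $\psi$ at $\theta_*$, with $K=\emptyset$ if there
is no minimizer. At every other point $\psi$ is real analytic, its
Hessian $H$ is positive definite, and there is $A(\theta)>0$ such that
\begin{align}
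Z_n(\theta)&=A(\theta)\,e^{n\psi(\theta)}\,[1+O(e^{-\delta n})],
\label{eq:pure}\\
c_n(x)&=\frac{q\,A(\theta)\,e^{n\sigma(x/n)}}
{(2\pi n)^{d/2}\sqrt{\det H(\theta)}}\,[1+O(1/n)],
\qquad \nabla\psi(\theta)=x/n. \label{eq:local}
\end{align}
Equation~\ref{eq:local} holds uniformly over admissible pairs with
$x/n$ in a compact subset of $U\setminus K$. In particular, for an
unbalanced shape the number of paths is asymptotic to $A(0)\mu^n$, and
the endpoint of a uniformly chosen path is asymptotically Gaussian
with mean $n\nabla\psi(0)\neq0$ and covariance $nH(0)$.

(ii) \emph{Exceptional velocities.} The set $K$ lies in a line through
the origin. For a balanced shape, $X/n$ lies within any fixed distance
of $K$ for all but an exponentially small fraction of the paths. If no
line is invariant under all the linear symmetries of $S$, then $S$ is
balanced and $K=\{0\}$.

(iii) \emph{Spatial shift.} Every shape with $M|m|^4\geq11r^4$ is
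unbalanced. There are also unbalanced planar shapes with $m=0$.

(iv) \emph{Cycles and arbitrary endpoints.} For every compact
$V\subset U$, all large $n$ and all admissible $(x,n)$ with
$x/n\in V$, including $x=0$,
\begin{equation}
|\ln c_n(x)-n\sigma(x/n)|\leq C\sqrt n . \label{eq:all}
\end{equation}
Moreover $p_n\leq\mu_0^n$ for every shape and every $n$. Thus, if
$0\in U$, $n$ is large and $(0,n)$ is admissible,
\begin{equation}
\mu_0^n\,e^{-C\sqrt n}\leq p_n\leq\mu_0^n . \label{eq:cycles}
\end{equation}

The derivations use the classical notion of a
\emph{bridge}~\cite{HW,Kesten}. Let $h$ be an integer vector with
$h\cdot s\neq0$ for all $s\in S$. Call $h\cdot x$ the \emph{height} of
$x$ and put $\rho=\max_s|h\cdot s|$. Order the lattice by height,
breaking ties lexicographically. The words lower and higher refer to
this total order, which is invariant under translations. An
\emph{up-bridge} is a path, possibly empty, that starts at its lowest
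point and ends at its highest point. Any concatenation of up-bridges
is an up-bridge. A time $0<j<|\omega|$ is a \emph{cut} of a path if
$\omega_j$ is higher than all earlier points and lower than all later
ones, and a path without cuts is \emph{irreducible}. Splitting at the
cuts factors an up-bridge uniquely into nonempty irreducible
up-bridges, which we call \emph{blocks}. The first step of a block
gains height, so the whole block gains height at least 1. Reversing
the order defines down-bridges and downward blocks.

For fixed $\theta$, give each word the multiplicative weight
$w(\omega)=e^{\theta\cdot X(\omega)-|\omega|\psi(\theta)}$. Let
$F_\pm(z)$ be the sum of $w(\omega)z^{|\omega|}$ over upward or
downward blocks, and let $B_\pm=\sum_{j\geq1}F_\pm^j$ be the
corresponding sum over nonempty bridges. The sum over all paths
converges for $0<z<1$, so $F_\pm(1)\leq1$. We can therefore regard $w$
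as the law of the blocks in a renewal process, which may terminate.
The up-bridges of a given length have total weight at most 1, this
being the probability of a renewal at that length. The same holds for
down-bridges, and so $B_\pm(z)\leq z/(1-z)$.

We apply the decomposition of Hammersley and Welsh~\cite{HW}, keeping
the two kinds of bridge apart as Lindorfer does~\cite{Lindorfer}.
Split a path at its lowest point. Split the later part at its highest
point, what remains at its lowest point, and so on. This gives
alternating up- and down-bridges whose extents (highest point minus
lowest point) strictly decrease in our order. The later part is thus
determined by the \emph{set} of its bridges. The same is true of the
earlier part, working backwards in time. Consequently
\begin{gather}
\sum_{\text{paths}}w(\omega)z^{|\omega|}
\leq\exp[2B_+(z)+2B_-(z)], \label{eq:hw}\\
1\leq Z_n(\theta)\,e^{-n\psi(\theta)}\leq e^{4\sqrt n},
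\label{eq:univ}
\end{gather}
where the upper bound in Equation~\ref{eq:univ} follows by taking
$z=e^{-2/\sqrt n}$. Observe that its constant depends neither on the
shape nor on $\theta$.

We also need a \emph{generation property}: if some letter $u$ has
positive height, then the vectors $(X(\beta),|\beta|)$ of the blocks
$\beta$ generate the same subgroup of $\mathbb Z^{d+1}$ as the vectors
$(s,1)$, $s\in S$. Indeed, $u$ is a block. If $s$ is not parallel to
$u$, then $u^asu^a$ is an up-bridge for large $a$. If $s$ is parallel
to $u$, then $u^as'ss'u^a$ is an up-bridge for large $a$ and any
letter $s'$ not parallel to $u$. Each $(s,1)$ is obtained from these
words by subtraction. The same property holds downwards.

Strict convexity follows at once. Suppose that $\psi$ is affine
between $\theta_0\neq\theta_1$, and let $w_0,w_1$ be the weights at
these points. At the midpoint, $w=\sqrt{w_0w_1}\leq(w_0+w_1)/2$. If
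$F_+(1)=1$ there, then $w_0=w_1$ on all blocks, and hence on all
letters. This makes $(\theta_1-\theta_0)\cdot s$ constant on $S$,
which is excluded. So $F_+(1)<1$, and likewise $F_-(1)<1$. The right
side of Equation~\ref{eq:hw} is then finite at $z=1$, contradicting
the lower bound in Equation~\ref{eq:univ}. Thus $\psi$ has at most one
minimizer, and it has one if $0\in U$. If $0\notin U$, some $y\neq0$
has $y\cdot s\leq0$ on $S$. Then $\psi$ is nonincreasing in the
direction $y$, so by uniqueness it has no minimizer.

To obtain the number of \emph{connections} we follow the renewal
approach of Ornstein--Zernike theory~\cite{CC,IV}, which requires long
irreducible paths to be rare. We prove this through two estimates, the
first of which remains valid at $\theta_*$. Fix an integer
$\ell\geq1$. For a time $t$ of a path, let $i(t)$ be the time of the
highest point of $\omega[0,t]$, and $j(t)$ the time of the lowest
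point of $\omega[t,|\omega|]$. Call $t$ a \emph{gate} if
$t-i(t)<\ell$ and $j(t)-t<\ell$, and let $G(\omega)$ be the number of
gates. Gates play the part of the short zigzags in \cite{DCH}. We
claim that for every $\theta$, $h$ and $\ell$ there is $\kappa>0$ with
\begin{equation}
\sum_{\text{blocks}}w\,e^{\kappa G}<\infty,\qquad
\sum_{\text{irreducible paths},\ |\omega|\leq n}w\,e^{\kappa G}
\leq e^{C\sqrt n}\quad(n\geq1). \label{eq:gates}
\end{equation}

Let $R>2\ell$ be an integer. An irreducible path with $G>kR$ has gates
$t_0<\dots<t_k$ spaced at least $R$ apart. Split it at all the times
$i(t_a)$ and $j(t_a)$. This gives two end pieces, $k+1$ links
$\omega[i(t_a),j(t_a)]$ shorter than $2\ell$, and $k$ middle pieces
$\omega[j(t_a),i(t_{a+1})]$. Each middle piece is an up-bridge longer
than $R-2\ell$. The points preceding it have height at most
$2\ell\rho$ above its start, and those following it have height at
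most $2\ell\rho$ below its end. A cut of the piece whose height
differs by more than $2\ell\rho$ from both ends would therefore be a
cut of $\omega$. Since every block gains height, the piece has at most
$D=4\ell\rho+1$ blocks. If $\omega$ is itself a block, the same
argument shows that the end pieces are up-bridges with at most $D$
blocks.

The up-bridges with at most $D$ blocks have total weight at most
$D+1$. Hence the weight $\tau(R)$ of those longer than $R-2\ell$ tends
to zero as $R$ grows. Let $W$ be the total weight of the paths shorter
than $2\ell$, and fix $R$ with $W\tau(R)\leq1/2$. The blocks with
$G>kR$ then have weight at most $(D+1)^2W2^{-k}$. For irreducible
paths of length at most $n$, Equation~\ref{eq:univ} gives the same
bound with $D+1$ replaced by $(n+1)e^{4\sqrt n}$.
Equation~\ref{eq:gates} follows for any $\kappa<(\ln2)/R$.

The second estimate states that most times are gates. Suppose that
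$g=\psi(\theta)-\psi(\theta-\lambda h)>0$ for some $\lambda>0$. Then,
for every $\eta>0$ and all sufficiently large $\ell$,
\begin{equation}
w\{\text{paths of length $n$ with at least $\eta n$ non-gates}\}
\leq Ce^{-\eta gn/5}. \label{eq:retreat}
\end{equation}
To see this, call a subpath a \emph{retreat} if it has at least $\ell$
steps and $h\cdot X\leq0$. Every non-gate is an end of a retreat. Take
a minimal family of retreats whose time intervals cover the non-gates,
and order it from left to right. By minimality, alternate members are
disjoint. One of the two alternating subfamilies covers at least
$\eta n/2$ times, and so has at least $\eta n/4$ steps. The retreats
of length $k$ have total weight at most $e^{-gk+4\sqrt k}$, by
Equation~\ref{eq:univ} at $\theta-\lambda h$ and
$e^{-\lambda h\cdot X}\geq1$. The pieces between the retreats are
bounded by Equation~\ref{eq:univ} at $\theta$. There are at most
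$2n/\ell+1$ pieces altogether, so the square roots of their lengths
sum to at most $\sqrt{n(2n/\ell+1)}$. The at most $2n/\ell$ ends of
the retreats can be placed in at most $Ce^{\epsilon_\ell n}$ ways,
where $\epsilon_\ell\to0$ as $\ell\to\infty$. Multiplying these bounds
gives Equation~\ref{eq:retreat}.

Now let $\theta$ be any point other than a minimizer. The set of
vectors $y$ with $\psi(\theta-y)<\psi(\theta)$ is open and nonempty,
so it contains a vector $\lambda h$ with $\lambda>0$ and $h$ of the
required kind. Some letter has positive height, as otherwise $\psi$
could not decrease along $-h$. A path of length $n$ has at least $n/2$
gates or at least $n/2$ non-gates. By Equations~\ref{eq:gates}
and~\ref{eq:retreat}, the irreducible paths of length $n$ therefore
have weight at most $Ce^{-\delta n}$. Splitting at the cuts gives
\begin{equation}
\sum_{n\geq0}Z_n(\theta+\zeta)\,e^{-n\psi(\theta)}z^n
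=I+\frac{I_{\rm first}\,I_{\rm last}}{1-F}. \label{eq:renewal}
\end{equation}
The four terms on the right are sums of
$w(\omega)z^{|\omega|}e^{\zeta\cdot X(\omega)}$. The sum $I$ runs over
all irreducible paths, $I_{\rm first}$ over the nonempty ones ending
at their highest point, $I_{\rm last}$ over the nonempty ones starting
at their lowest point, and $F$ over blocks. All are analytic for
$|z|<e^{\delta/2}$ and $|{\rm Re}\,\zeta|<\delta/(2r)$. At $\zeta=0$
the left side diverges as $z\uparrow1$, so $F(1,0)=1$.

For real $\xi$ and $|z|\leq1$, the equation $F(z,i\xi)=1$ forces
$z^{|\beta|}e^{i\xi\cdot X(\beta)}=1$ for every block, and thus
$ze^{i\xi\cdot s}=1$ for every letter. Hence $\xi$ is one of the $q$
points of the torus $(\mathbb R/2\pi\mathbb Z)^d$ dual to $\Lambda$,
and $z=1$ when $\xi=0$. Since $\partial_zF(1,0)>0$, for small complex
$\zeta$ the function in Equation~\ref{eq:renewal} has just one pole in
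a disc of radius larger than 1. This pole is simple and analytic in
$\zeta$. Its residue gives Equation~\ref{eq:pure} uniformly on a
complex neighborhood of $\theta$, with $\psi$ and $A$ analytic and
$A(\theta)=I_{\rm first}I_{\rm last}/\partial_zF$ evaluated at
$(1,0)$. Differentiating
$F(e^{\psi(\theta)-\psi(\theta+\zeta)},\zeta)=1$ yields
\begin{equation}
\nabla\psi=\frac{\langle X\rangle}{\langle|\beta|\rangle},\qquad
H=\frac{\langle(X-|\beta|\nabla\psi)(X-|\beta|\nabla\psi)^{T}\rangle}
{\langle|\beta|\rangle},
\end{equation}
where the averages are over blocks with law $w$. By the generation
property, a null vector $y$ of $H$ would make $y\cdot s$ constant on
$S$. So $H$ is positive definite. Taking $\zeta=i\xi/\sqrt n$ gives
the central limit theorem for $X$ under the normalized weights.

For $v=x/n\in U\setminus K$, let $\theta$ minimize
$\psi(\theta)-\theta\cdot v$. This point is unique, depends
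continuously on $v$, and is not a minimizer of $\psi$. In particular
$x\neq0$, and
\begin{equation}
c_n(x)\,e^{\theta\cdot x}=(2\pi)^{-d}\int_{[-\pi,\pi]^d}
Z_n(\theta+i\xi)\,e^{-i\xi\cdot x}\,d\xi .
\end{equation}
By admissibility the integrand is invariant under translation by the
$q$ dual points. Away from them it is
$O(e^{n\psi(\theta)-\delta n})$, because Equation~\ref{eq:renewal}
then has no pole in $|z|\leq1$. Near $\xi=0$ it equals
$A(\theta+i\xi)\exp[n\psi(\theta)-n\,\xi\cdot H\xi/2+O(n|\xi|^3)]$, up
to an exponentially small relative error. Gaussian integration gives
Equation~\ref{eq:local}, the terms of relative order $n^{-1/2}$ being
odd in $\xi$. All estimates are locally uniform in $\theta$, so (i) is
proved.

We turn to the \emph{exceptional velocities}. The idea is that two
extreme velocities pointing into the same half-space would both have
to be the mean velocity of one law on blocks. Let $w$ now be the
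weight at $\theta_*$. We use two facts of convex
analysis~\cite{Rockafellar}: a compact convex set is the closed convex
hull of its exposed points, and the derivative of $\psi$ at $\theta_*$
in a direction $y$ is $\max_{u\in K}y\cdot u$. If $K$ does not lie in
a line through the origin, it has linearly independent exposed points
$v$ and $v'$. Choose $h$ so that both have positive height, and choose
an affine function $f$ with $f(v)>0>f(v')$. For a word, let
$f(\omega)$ be the sum of $f$ over its letters. After exchanging $v$
with $v'$ and $f$ with $-f$ if necessary, we have
\begin{equation}
\sum_{\text{blocks},\ |\beta|\leq R}w(\beta)f(\beta)\leq0
\quad\text{for infinitely many integers }R. \label{eq:sign}
\end{equation}
Fix $\eta>0$ with $\eta(1+2\max_S|f|)<f(v)/2$. Let $E_n$ be the set of
paths of length $n$ with $|X/n-v|\leq\nu$, where $\nu>0$ is small
enough that $f(\omega)\geq nf(v)/2$ on $E_n$.

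Let $y$ expose $v$, meaning that $y\cdot u<y\cdot v$ for all other
$u\in K$. Put $\theta_\epsilon=\theta_*+\epsilon y$ and let
$w_\epsilon$ be the weight there. As $\epsilon\downarrow0$, every
limit point $u$ of $\nabla\psi(\theta_\epsilon)$ lies in $K$ and
satisfies $y\cdot u\geq y\cdot v$ by convexity. Hence
$\nabla\psi(\theta_\epsilon)\to v$. By (i),
$w_\epsilon(E_n)\geq1/2$ for each small $\epsilon$ and all large $n$.
Since $w\geq e^{-2\epsilon r|y|n}w_\epsilon$ and $\epsilon$ is
arbitrarily small, $w(E_n)\geq e^{-o(n)}$ for every $\nu>0$. We now
remove three subsets of exponentially small weight from $E_n$.

First, since $y$ exposes $v$ and $h\cdot v>0$, some small $\lambda>0$
has $\max_{u\in K}(y-\lambda h)\cdot u<y\cdot v$. Therefore
$\psi(\theta_\epsilon)-\psi(\theta_\epsilon-\epsilon\lambda h)\geq
c\epsilon$ for all small $\epsilon$. On $E_n$,
\begin{equation}
\frac1n\ln\frac{w}{w_\epsilon}
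\leq\psi(\theta_\epsilon)-\psi(\theta_*)-\epsilon\,y\cdot v
+\epsilon|y|\nu=o(\epsilon)+\epsilon|y|\nu .
\end{equation}
Fix $\epsilon$ and $\nu$ so that this is less than
$c\epsilon\eta/10$. Then fix $\ell$ by applying
Equation~\ref{eq:retreat} at $\theta_\epsilon$. The paths in $E_n$
with at least $\eta n$ non-gates have exponentially small $w$-weight.

Second, take $\kappa$ from Equation~\ref{eq:gates} at $\theta_*$ and
split each path at its cuts. A gate of the path is also a gate of any
piece containing it. Call a piece \emph{long} if it is the first, the
last, or has more than $R$ steps, and \emph{short} otherwise. Let
$G_{\rm long}$ be the sum of $G$ over the long pieces. Summing over
the pieces independently gives
\begin{equation}
\sum_{|\omega|=n}w\,e^{\kappa G_{\rm long}}
\leq e^{C\sqrt n}(1+T_R)^n,\qquad
T_R=\sum_{\text{blocks},\ |\beta|>R}w\,e^{\kappa G}.
\end{equation}
As $T_R\to0$, we can fix $R$ satisfying Equation~\ref{eq:sign} with
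$T_R<\kappa\eta/2$. The paths with $G_{\rm long}\geq\eta n$ then have
exponentially small weight.

Third, let $f_{\rm short}$ be the sum of $f$ over the short pieces.
For $0<a\leq1$, multiply the weight of each block of at most $R$ steps
by $e^{af(\beta)}$. By Equation~\ref{eq:sign}, the total weight of all
blocks becomes at most $1+Ca^2$. Thus
$\sum_{|\omega|=n}we^{af_{\rm short}}\leq e^{C\sqrt n}(1+Ca^2)^n$.
Taking $a$ small shows that the paths with $f_{\rm short}\geq\eta n$
have exponentially small weight.

For large $n$, some path of $E_n$ lies in none of these three sets.
Its long pieces have at most $2\eta n$ steps, since each step starts
at a gate or a non-gate. So
$f(\omega)\leq\eta n(1+2\max_S|f|)<nf(v)/2$, a contradiction. Hence
$K$ lies in a line.

If the shape is balanced, then $\theta_*=0$, and each $u\notin K$ has
some $\theta$ with $\theta\cdot u>\psi(\theta)-\psi(0)$. The
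exponential Markov inequality and compactness then give the
concentration of $X/n$ near $K$. Finally, suppose that the finite
group of linear symmetries of $S$ has no invariant line, so that the
transposed group has none either. The centroid is fixed by the group,
so $0=m\in U$. The unique minimizer is fixed by the transposed group,
so $\theta_*=0$. The span of $K$ is invariant, so $K=\{0\}$. This
proves (ii). It gives another proof of the vanishing speed established
in \cite{DCH}, and it also covers networks without any reciprocal
connection, such as $S=\{(1,0),(0,1),(-1,-1)\}$.

Consider next the \emph{spatial shift}. Walks have velocity $m$, while
the paths of an unbalanced shape have velocity $\nabla\psi(0)$. To
prove the sufficient condition in (iii), put $a=|m|^2/(2r^2)$ and
$\theta=-m/r^2$. Hoeffding's lemma~\cite{Hoeffding} gives
$\sum_se^{\theta\cdot s}\leq Me^{\theta\cdot m+|\theta|^2r^2/2}
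=Me^{-a}$, so $\mu_0\leq Me^{-a}$. A closed walk of length $k\geq2$ is
determined by its first $k-1$ letters, whose sum $X$ has
$e^{\theta\cdot X}\geq1/e$. There are thus at most
$e(Me^{-a})^{k-1}$ such walks. The sum $\Gamma$ of $M^{-|\omega|}$
over closed walks, including the empty one, is then at most
$1+e/(Ma)$. As in \cite{HSS}, erasing loops represents every walk by a
path with a closed walk attached at each point. So
$\sum_nZ_n(0)M^{-n}\Gamma^{n+1}$ diverges, and $\mu\geq M/\Gamma$. If
$M|m|^4\geq11r^4$, then $Ma^2>e$, whence $\Gamma<1+a<e^a$ and
$\mu>\mu_0$.

An offset of the axon is nevertheless not necessary. Let $Q$ be a
large even integer and $n=Q^{20}$. Put $y_j=(n+1)^j$ for $1\leq j<Q$
and $y_Q=-(y_1+\dots+y_{Q-1})$, and take the cross-shaped cell
\begin{equation}
S=\{(1,0),(2,0),(-3,0)\}\cup\{(0,y_1),\ldots,(0,y_Q)\},
\end{equation}
which has $m=0$. Call a word \emph{allowed} if each of its maximal
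runs of horizontal letters is a path. All paths are allowed. Let
$Y(z,a)$ be the sum of $z^{|\omega|}e^{aX}$ over the one-dimensional
paths with letters $1,2,-3$, including the empty path. With tilt
$\theta=(a,0)$, the allowed words have generating function
$Y/(1-QzY)$. Since $1\leq Y(z,0)\leq1/(1-3z)$, the positive root $z_0$
of $QzY(z,0)=1$ lies between $1/(Q+3)$ and $1/Q$. Subwords of allowed
words are allowed, so by submultiplicativity there are at least
$z_0^{-n}$ allowed words of length $n$.

If such a word is not a path, it has a subword with zero sum that
contains a vertical letter. By the choice of the $y_j$, this subword
contains all $Q$ vertical letters equally often. Given the horizontal
letters and their positions, the vertical letters are independent and
uniform. Group the $Q$ vertical letters into pairs and condition on
the pair used at each position. A pair that occurs in the subword is
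split evenly with probability at most $1/2$, independently of the
other pairs. The fraction of allowed words that are not paths is
therefore at most $n^22^{-Q/2}<1/2$. Equation~\ref{eq:univ}, whose
constant is independent of the shape, now gives
\begin{equation}
\psi(0)\geq-\ln z_0-5Q^{-10}. \label{eq:exlow}
\end{equation}

To expand $Y$, we sum $X$ over the one-dimensional paths of each
length up to 5, using inclusion--exclusion on the events that
specified subwords have zero sum. The zero-sum words shorter than 5
are the permutations of $(1,2,-3)$ and of $(1,1,1,-3)$. An
intersection involving only three-letter subwords, or none, is
invariant under permuting the three letters and contributes zero. So
does any intersection in which the whole word has zero sum. This
settles lengths up to 4. At length 5, a single four-letter subword
leaves one free letter and contributes zero. Both four-letter subwords
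together force $s_5=s_1$ and contribute $1+1+1-3=0$. A zero-sum
four-letter subword cannot contain a zero-sum three-letter one. What
remains is the overlap of two such subwords in two letters, which
occurs for $(1,1,1,-3,2)$, $(1,1,-3,1,2)$ and their reversals. These
four words have $X=2$ and enter with a plus sign. Hence
$\partial_aY(z,0)=8z^5+O(z^6)$. Also $\partial_a^2Y=14z+O(z^2)$ for
$|a|\leq z$. With $a=-z_0^4/2$ and $z_1=z_0(1+z_0^9)$, we obtain
\begin{gather}
Y(z_0,a)=Y(z_0,0)-\tfrac94z_0^9+O(z_0^{10}),\\
Qz_1Y(z_1,a)=1-\tfrac54z_0^9+O(z_0^{10})<1,
\end{gather}
where the error constants do not depend on $Q$. Therefore
$\psi((a,0))\leq-\ln z_1=-\ln z_0-(1+o(1))Q^{-9}$. By
Equation~\ref{eq:exlow}, this is less than $\psi(0)$ for large $Q$,
which proves (iii). As $a<0$, convexity shows that the paths drift
towards increasing first coordinate.

It remains to count \emph{cycles}, together with the paths whose
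velocity is not covered by Equation~\ref{eq:local}. For $x\neq0$, the
upper bound in Equation~\ref{eq:all} follows from
$c_n(x)\leq Z_n(\theta)e^{-\theta\cdot x}$ and
Equation~\ref{eq:univ}. A cycle read from its lowest point is an
up-bridge $\alpha$ followed by a down-bridge $\beta$, with
$X(\alpha)=-X(\beta)$. Run the upward and downward renewal processes
independently. The probability that they begin with $\alpha$ and
$\beta$ is $w(\alpha)w(\beta)=e^{-n\psi(\theta)}$. If two different
pairs with opposite displacements both occur, then both bridges of one
pair are strictly longer than those of the other, since heights change
monotonically from block to block. The events belonging to distinct
cycles of length $n$ are thus disjoint. So $p_n\leq e^{n\psi(\theta)}$
for every $\theta$, that is, $p_n\leq\mu_0^n$.

For the lower bound we keep track of the \emph{composition}
$k=(k_s)_{s\in S}$ of a word, the number of times each letter occurs.
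Write $|k|=\sum k_s$ and $X(k)=\sum k_ss$. Fix nonparallel letters
$u,u'$ and choose $h$ with $h\cdot u>0>h\cdot u'$. Let $b_\pm(k)$ be
the numbers of up- and down-bridges of composition $k$, and set
\begin{equation}
N(k)=\max_{k'+k''=k}b_+(k')\,b_-(k'').
\end{equation}
Sorting the letters by the sign of their height shows that
$N(k)\geq1$. Concatenation shows that $N(k+k')\geq N(k)N(k')$.

For fixed $J$, the number of $J$-tuples of paths with total
composition $k$ is at most $e^{C\sqrt{|k|}}N(k)$. Indeed, the
decomposition leading to Equation~\ref{eq:hw} turns the tuple into
$2J$ sets of bridges. Concatenate all the up-bridges, set by set and
in order of decreasing extent within each set, and do the same for the
down-bridges. The junctions in a concatenation are located by their
heights. The tuple is therefore recovered from the two resulting
bridges and $4J$ nonincreasing lists of positive integers, each with
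sum at most $\rho|k|$. The usual bound on integer partitions gives
$e^{O(\sqrt{|k|})}$ choices for the lists, and there are only
polynomially many splittings $k=k'+k''$.

We combine this with the necklace theorem~\cite{GW,AW}: a word in which
each of $M$ letters occurs an even number of times can be severed in
at most $M$ places so that the pieces form two groups of equal
composition. (A halving of paths of this kind was used by
Burago~\cite{Burago} to estimate distances in periodic metrics.) Apply
the theorem to $\alpha\beta$, where $(\alpha,\beta)$ is a pair counted
by $N(2k)$, and sever also between $\alpha$ and $\beta$. Each group
consists of at most $M+2$ paths with total composition $k$, and there
is a bounded number of ways to reassemble them. Hence
$N(2k)\leq e^{C\sqrt{|k|}}N(k)^2$. On iteration the errors form a
geometric series, and so, with $C$ independent of $j$ and $k$,
\begin{equation}
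\ln N(k)\geq2^{-j}\ln N(2^jk)-C\sqrt{|k|}\qquad(j\geq0).
\label{eq:halving}
\end{equation}

For a rational point $v$ in the convex hull of $S$, let
$\tilde\sigma(v)$ be the supremum of $\ln N(k)/|k|$ over $k\neq0$ with
$X(k)=|k|v$. This function takes values in $[0,\ln M]$ and is concave
under rational convex combinations. It agrees with its concave
envelope at rational points, because the best combination of finitely
many rational points with a rational barycenter can be taken with
rational coefficients. For rational $v\in U$ there is therefore a
$\theta$ such that $v$ maximizes $\tilde\sigma(v')+\theta\cdot v'$
over all rational $v'$ in the hull. The bound on tuples with $J=1$
gives $\psi(\theta)\leq\tilde\sigma(v)+\theta\cdot v$. Thus
$\tilde\sigma(v)\geq\sigma(v)$.

Now let $(x,n)$ be admissible with $v=x/n\in V$. Choose $k^*$ with
$X(k^*)=|k^*|v$ and $\ln N(k^*)/|k^*|\geq\sigma(v)-1/n$, and put
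$\pi=k^*/|k^*|$. Since $V$ is compact in $U$, we can also write
$v=\sum\pi'_ss$ for a probability vector with all $\pi'_s\geq c$. Let
$P$ be a large integer depending only on $S$ and $h$. For any $n_0$,
the real vector $(n-n_0)\pi+n_0\pi'$ solves the linear equations
$\sum k_s=n$ and $X(k)=x$. By admissibility these equations have an
integer solution. Their integer kernel spans their real kernel, so
every real solution is within a bounded distance of an integer one.
For a large constant $n_0$ and all $n\geq n_0$, we therefore find a
solution $k=\bar k+(P,\ldots,P)$ in integers with
$\bar k_s\geq(n-n_0)\pi_s$ for all $s$. The composition $2^j\bar k$
contains $\lfloor2^j(n-n_0)/|k^*|\rfloor$ copies of $k^*$. Letting
$j\to\infty$ in Equation~\ref{eq:halving} gives
\begin{equation}
\ln N(\bar k)\geq n\sigma(x/n)-C\sqrt n . \label{eq:pairs}
\end{equation}
We thus have $N(\bar k)$ pairs $(\alpha,\beta)$ of bridges with fixed
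compositions, and a reserve of $P$ copies of every letter. They must
now be joined without intersections.

The tool is cyclic permutation of words, as in the classical
construction of polygons from bridges~\cite{MS}. Every cyclic
permutation of a bridge $\alpha$ is a path, being a subword of the
bridge $\alpha\alpha$. Let $\phi$ be a linear function with
$\phi(X(\alpha))\geq0$. The permutation that starts at a point where
$\phi$ is least on $\alpha$ has $\phi$ least at its start. The
permutation that ends at a point where $\phi$ is greatest on $\alpha$
has $\phi$ greatest at its end.

Suppose first that $x\neq0$. Append the reserve letters of positive
height to $\alpha$ and the others to $\beta$. If $X(\alpha)$ is now
parallel to $x$, note that one of $u,u'$ is not. Move one reserve copy
of that letter to the other bridge, placing it in the up-bridge
$u^au'u^a$ or the down-bridge $(u')^au(u')^a$ made of reserve letters.
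Here $a$ is a large constant and $P\geq2a$. In either case $X(\alpha)$
and $X(\beta)$ are linearly independent. Choose $\phi$ positive on
both and injective on $\mathbb Z^d$. Permute $\alpha$ to end at its
maximum of $\phi$, and $\beta$ to start at its minimum. Their
concatenation is a path of length $n$ to $x$.

Suppose finally that $x=0$. As $0\in U$, there is a fixed composition
$k^\circ$ with $X(k^\circ)=0$ that contains every letter, and we take
$P>(\rho+1)|k^\circ|$. Set aside $k^\circ$ from the reserve and append
the rest to $\alpha$ and $\beta$ according to the sign of the height.
Then $X(\alpha)=-X(\beta)$ and $h\cdot X(\alpha)>\rho|k^\circ|$.
Choose a linear $\phi\neq0$ with $\phi(X(\alpha))=0$, and append in
the same way the letters of $k^\circ$ on which $\phi$ vanishes.
Arrange the remaining letters into a word $\gamma_+$ of letters with
$\phi>0$ and a word $\gamma_-$ of letters with $\phi<0$. Both words
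are nonempty, and $T=\phi(X(\gamma_+))=-\phi(X(\gamma_-))>0$. Permute
$\alpha$ so that $\phi$ never falls below its starting value, and
$\beta$ so that $\phi$ never exceeds its starting value. In the closed
walk $\gamma_+\alpha\gamma_-\beta$, the path $\alpha$ lies in
$\phi\geq T$, the path $\beta$ lies in $\phi\leq0$, and the inner
points of the paths $\gamma_\pm$ lie in $0<\phi<T$. The paths
$\gamma_+$ and $\gamma_-$ are disjoint, because the ends of $\alpha$
differ in height by more than $\rho|k^\circ|$. The walk is therefore a
cycle.

In both constructions, all choices other than the two cyclic
permutations depend only on the compositions. Each output thus arises
from at most $n^2$ pairs, and $c_n(x)\geq N(\bar k)/n^2$. With
Equation~\ref{eq:pairs}, this proves (iv).

The function $\psi$ therefore does for paths and cycles what the
convolution and spectral formulas of \cite{Costa} do for walks. Its
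value at the origin gives the growth of the connections, its minimum
gives the growth of the cycles, and for an unbalanced shape its first
two derivatives at the origin give the shift and the spread. No closed
form is claimed for $\psi$, but by Equation~\ref{eq:univ} an
enumeration at length $n$ determines it within $4/\sqrt n$ for every
shape. Two questions remain open. Result (ii) does not exclude that
$K$ is a segment of positive length for a shape with little symmetry,
although we expect it always to be a point when $0\in U$. Also,
Equation~\ref{eq:cycles} fixes the exponential growth of the number of
cycles but does not decide whether the correction to it is a power of
the length.

\end{document}
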